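\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Hh}{\mathbb H}
\newcommand{\Ss}{\mathbb S}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\J}{\mathcal J}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Julia limiting directions for $\Scal$]{The inverse problem for Julia limiting directions in the Speiser class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
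We solve the inverse problem for Julia limiting directions in the Speiser class $\Scal$, for every order and every lower order. A nonempty compact subset $E$ of the circle is the set of Julia limiting directions of some $f\in\Scal$ of lower order $\mu$ and order $\rho\ge\mu$ if and only if every component of $E$ has length at least $\pi/\mu$. Two singular values always suffice. In particular, every nonempty compact set occurs in $\Scal$, which answers a question of Huang, Wang and Yao.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $f$ be a transcendental entire function with Julia set $\J(f)$; see \cite{Bergweiler} for background on iteration. Its order and lower order are
\[
\rho(f)=\limsup_{r\to\infty}\frac{\log\log M(r,f)}{\log r},\qquad
\lambda(f)=\liminf_{r\to\infty}\frac{\log\log M(r,f)}{\log r},
\]
where $M(r,f)$ is the maximum modulus. We write $\T=\R/2\pi\Z$, and we denote open disks by $D(z,r)$, the unit disk by $\D$ and the upper half plane by $\Hh$.

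The \emph{radial distribution} $L(X)$ of an unbounded set $X\subset\C$ consists of all limits in $\T$ of $\arg z_k$, where $z_k\in X$ and $z_k\to\infty$. The points of the nonempty compact set
\[
\Lcal(f):=L(\J(f))
\]
are the \emph{Julia limiting directions} of $f$. The inverse problem asks which compact sets arise in this way.

Qiao \cite{Qiao} showed that $\Lcal(f)$ contains an arc of length $\min\{2\pi,\pi/\lambda(f)\}$. Wang and Yao \cite{WangYao} realized every nonempty compact set by a function of infinite lower order. For $\rho>1/2$, they realized every finite union of closed arcs of length at least $\pi/\rho$ by a function of order $\rho$. They also gave an example of finite order, suggested by Bergweiler, for which $\Lcal(f)$ is a half circle together with an isolated point. Thus Qiao's bound does not apply to each component of $\Lcal(f)$.

Let $S(f)$ be the closure of the set of critical and finite asymptotic values of $f$. The function belongs to the Eremenko--Lyubich class $\Bcal$ if $S(f)$ is bounded, and to the Speiser class $\Scal$ if $S(f)$ is finite. It is of \emph{disjoint type} if $f(\overline D)\subset D$ for some bounded Jordan domain $D\supset S(f)$.

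Huang, Wang and Yao \cite[Theorem~1.2]{HWY} recently realized every nonempty compact set in $\Bcal$. They also realized finite unions of closed arcs of length at least $\pi/\rho$ in $\Bcal$, with $\lambda(f)=\rho(f)=\rho<\infty$ \cite[Theorem~1.3]{HWY}. They asked whether every nonempty compact set can be realized in $\Scal$ \cite[Question~1.1]{HWY}, and noted that this was unknown even for finite sets. Our first result answers this question.

\begin{theorem}\label{thm:compact}
For every nonempty compact set $E\subset\T$ there is a transcendental entire function $f$ with exactly two singular values such that $\Lcal(f)=E$. It can be chosen of disjoint type and of infinite lower order.
\end{theorem}

The number two is optimal. Indeed, a function with fewer singular values has the form $ae^{bz}+c$, so its limiting directions include a half circle.

Our main result also determines the possible growth. We use the conventions $\pi/\infty=0$ and $\pi/0=\infty$. A point has length $0$, and $\T$ has length $2\pi$.

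\begin{theorem}\label{thm:main}
Let $E\subset\T$ be nonempty and compact, and let $0\le\mu\le\rho\le\infty$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item There is $f\in\Scal$ with $\Lcal(f)=E$, $\lambda(f)=\mu$ and $\rho(f)=\rho$.
\item Every component of $E$ has length at least $\pi/\mu$.
\end{enumerate}
If {\rm(ii)} holds, then $f$ can be chosen of disjoint type with exactly two singular values. If also $\mu<\infty$, then it can be chosen in addition to have no finite asymptotic value.
\end{theorem}

In particular, if $f\in\Scal$ has finite lower order $\mu$, then $\Lcal(f)$ is a union of at most $2\mu$ arcs. The sufficient condition of \cite{WangYao,HWY} is therefore exactly the right condition for $\Scal$, including the case of equality. The last assertion of Theorem~\ref{thm:main} fails for $\mu=\infty$; see Proposition~\ref{prop:countable}.

The implication from (i) to (ii) holds in a larger class, which also contains all hyperbolic entire functions.

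\begin{theorem}\label{thm:obstruction}
Let $f\in\Bcal$, and suppose that no accumulation point of $S(f)$ lies in $\J(f)$. Then every component of $\Lcal(f)$ has length at least $\pi/\lambda(f)$.
\end{theorem}

The constructions in \cite{HWY} start from prescribed tracts. This is not always possible in $\Scal$: Bishop \cite{BishopS} showed that a half strip, for example, cannot serve as the only tract of a Speiser function. Moreover, a quasiconformal correction can destroy both the directions and the order. We therefore prove a gluing theorem in which the dilatation is supported on a set of finite logarithmic area. It is a variant of Bishop's quasiconformal folding \cite{BishopF}, from which we take the use of the cosine to identify the two sides of a slit, and the use of critical points of high degree. Our variant carries out most of the folding in advance, in one holomorphic function on $\D$. Only a very thin layer then remains to be corrected.

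The sections are arranged as follows.
\begin{itemize}
\item Section~\ref{sec:pre} relates the values of $f$ near infinity to $\Lcal(f)$.
\item Section~\ref{sec:obs} proves Theorem~\ref{thm:obstruction}.
\item Section~\ref{sec:disk} constructs the function on $\D$, and Section~\ref{sec:models} proves the gluing theorem.
\item Section~\ref{sec:compact} proves Theorem~\ref{thm:compact}.
\item Section~\ref{sec:finite} treats finite lower order and completes the proof of Theorem~\ref{thm:main}.
\end{itemize}
For standard facts on quasiconformal maps we refer to \cite{LV}. The letters $c,C$ denote positive constants which may change from line to line.

\section{Some lemmas on radial distributions}\label{sec:pre}

If $f\in\Bcal$, then all Fatou components are simply connected \cite[Proposition~3]{EL}, so $\J(f)\cup\{\infty\}$ is connected. The case $a=\infty$ of the next result is \cite[Proposition~2.4]{HWY}, where it is attributed to Bergweiler.

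\begin{proposition}\label{prop:near}
Let $f\in\Bcal$, and let $a\in\J(f)\cup\{\infty\}$ be a point at which $S(f)$ does not accumulate. If $z_n\to\infty$ and $f(z_n)\to a$, then $\dist(z_n,\J(f))=o(|z_n|)$. In particular, every limit point of $\arg z_n$ belongs to $\Lcal(f)$.
\end{proposition}

\begin{proof}
We may assume that $f(z_n)\ne a$. Choose $z_0$ with $f(z_0)\neq a$, and a small spherical disk $\Delta$ about $a$ which omits $f(z_0)$ and $S(f)\setminus\{a\}$. Let $T:\Delta\to\D$ be a M\"obius map with $T(a)=0$, and write $|T(f(z_n))|=e^{-L_n}$. Then $L_n\to\infty$.

The component $V_n$ of $f^{-1}(\Delta)$ containing $z_n$ is simply connected and omits $z_0$. On $V_n$, the map $T\circ f$ is either a power $\psi^d$ of a conformal map onto $\D$, or the exponential of a conformal map onto the left half plane.

For large $n$, the circle $|T|=e^{-L_n}$ meets $\J(f)$. Join $f(z_n)$ to $\J(f)$ along this circle by an arc of angle at most $\pi$, and lift the arc to a curve from $z_n$ to a point $z_n'\in\J(f)$. The hyperbolic length of this curve in $V_n$ is at most $\pi/(d\sinh(L_n/d))\le\pi/L_n$ in the first case, and at most $\pi/L_n$ in the second. By Koebe's theorem, the hyperbolic density of $V_n$ is at least $1/(2|z-z_0|)$. Hence
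\[
\left|\log\frac{z_n'-z_0}{z_n-z_0}\right|\le\frac{2\pi}{L_n}\longrightarrow0.\qedhere
\]
\end{proof}

Both of our constructions end with the scaling argument of \cite{HWY}, which we use in the following form.

\begin{lemma}\label{lem:scale}
Let $f_0\in\Bcal$ and let $E\subset\T$ be compact. Suppose that
\begin{enumerate}[\rm(a)]
\item $L(\{|f_0|>R\})\subset E$ for some $R>0$;
\item for each $\theta$ in a dense subset of $E$ there are $z_n\to\infty$ with $\arg z_n\to\theta$ and $f_0(z_n)\to\infty$.
\end{enumerate}
Then, for small $\eta>0$, the function $f=\eta f_0$ is of disjoint type and $\Lcal(f)=E$.
\end{lemma}

\begin{proof}
Choose $\eta$ so that $S(f)\cup f(\overline\D)\subset\D$ and $\eta R<1$. Then $\D$ lies in the Fatou set, so $\J(f)\subset\{|f_0|>R\}$ and $\Lcal(f)\subset E$. The other inclusion follows from Proposition~\ref{prop:near}, since $\Lcal(f)$ is closed.
\end{proof}

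\section{Obstructions in the Speiser class}\label{sec:obs}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
A function in $\Bcal$ is bounded on a curve tending to infinity, namely the boundary of a logarithmic tract. Hence $\lambda(f)\ge1/2$ by Wiman's theorem. This settles the case $\Lcal(f)=\T$.

Suppose that $\Lcal(f)\ne\T$ has a component of length less than $\pi/\lambda(f)$. This component lies in an arc $(\alpha,\beta)$ with
\[
\alpha,\beta\notin\Lcal(f),\qquad \beta-\alpha<\min\{2\pi,\pi/\lambda(f)\}.
\]
By Proposition~\ref{prop:near}, $f$ is bounded on the two boundary rays of the sector $W=\{\alpha\le\arg z\le\beta\}$. By the Phragm\'en--Lindel\"of theorem, it is bounded in $W$.

Let $X$ and $X_0$ be the sets of limit values of $f(z)$ as $z\to\infty$ in $W$ and in $\partial W$, respectively. Both are compact subsets of $\C$. We have
\begin{equation}\label{eq:iversen}
\partial X\subset X_0.
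\end{equation}
This is Iversen's theorem on cluster sets (see \cite{Noshiro}), and we recall the argument. If $a\in\partial X\setminus X_0$, choose $b\notin X$ with $|a-b|<\dist(b,X_0)$. Then $1/(f-b)$ is bounded near infinity in $W$. By the Phragm\'en--Lindel\"of principle, the upper limit of its modulus at infinity is at most $1/\dist(b,X_0)$. This contradicts $a\in X$.

Since $\J(f)\cap W$ is unbounded and $\J(f)$ is closed and invariant, $X$ meets $\J(f)$. The connected set $\J(f)\cup\{\infty\}$ is not contained in $X$, so it meets $\partial X$. By \eqref{eq:iversen}, there are $z_n\to\infty$ on $\partial W$ such that $f(z_n)$ tends to a point of $\J(f)$. Proposition~\ref{prop:near} now gives $\alpha\in\Lcal(f)$ or $\beta\in\Lcal(f)$, a contradiction.
\end{proof}

The next result shows that asymptotic values cannot be avoided in Theorem~\ref{thm:compact}. It is not used later.

\begin{proposition}\label{prop:countable}
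If $f\in\Scal$ has no finite asymptotic value, then $\Lcal(f)$ is uncountable.
\end{proposition}

\begin{proof}
Suppose that $\Lcal(f)$ is at most countable, and let $\theta\notin\Lcal(f)$. On the ray $\arg z=\theta$, the function $f$ is bounded and has no limit. Its limit values form a nondegenerate continuum, so there are $z_n\to\infty$ on the ray with $f(z_n)\to w\notin S(f)\cup\{f(0)\}$.

Let $U$ be a simply connected domain which contains $w$, meets $\J(f)$ and omits $S(f)\cup\{f(0)\}$. Let $\varphi_n$ be the branch of $f^{-1}$ on $U$ sending $f(z_n)$ to $z_n$. The maps $\varphi_n/|z_n|$ are univalent and have no zeros. Hence a subsequence converges to a function $\varphi$ without zeros, with
\[
\varphi(w)=e^{i\theta},\qquad \arg\varphi(\J(f)\cap U)\subset\Lcal(f).
\]
Thus $\varphi$ is nonconstant, and so univalent. By Baire's theorem, a nonempty relatively open part of $\J(f)$ lies in an analytic arc. Since $\J(f)\cup\{\infty\}$ is connected, $\J(f)$ then contains an isolated Jordan arc. By a theorem of T\"opfer \cite{Topfer} (see also \cite{Bergweiler}), this is impossible for a transcendental entire function.
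\end{proof}

\section{A function on the disk with two critical values}\label{sec:disk}

We construct a quasiregular map $H$ on the lower half plane whose critical values are integers. It interpolates between power maps of degrees $1,3,9,\dots$; a related interpolation was used by Burkart and Lazebnik \cite{BL}.

We need Tukia's theorem \cite{Tukia}: a bi-Lipschitz embedding of the boundary of a square in $\C$ extends to a bi-Lipschitz embedding of the square, with a constant depending only on the original one. The same then holds for any fixed polygon.

Write $\zeta=a+ib$, and identify $\C$ with $\R^2$. Cut the rectangle $[0,1]\times[-1,-1/3]$ along the two segments joining the corner $1-i$ to $(1-i)/3$ and to $(2-i)/3$. This gives three \emph{pieces}: from left to right, a trapezoid and two triangles. On the boundary of the rectangle put
\[
H_0(a-i)=e^{-i\pi a},\quad H_0(a-i/3)=3e^{-3i\pi a},\quad
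H_0(ib)=\frac1{|b|},\quad H_0(1+ib)=-\frac1{|b|}.
\]
Let $H_0$ be linear on the two cuts, which it maps onto $[-3,-1]$ and $[-1,3]$. Then $H_0$ maps the boundaries of the three pieces onto the boundaries of
\[
\{1\le|w|\le3,\ \Im w\le0\},\quad \{|w|\le3,\ \Im w\ge0\},\quad \{|w|\le3,\ \Im w\le0\},
\]
respectively. These three boundary maps are bi-Lipschitz and preserve orientation. Extend them to the pieces by Tukia's theorem.

A \emph{triadic interval} is an interval $I=[j3^{-k},(j+1)3^{-k}]$ with $j\in\Z$ and $k\ge0$. Its \emph{cell} is $I\times[-|I|,-|I|/3]$. On this cell define
\[
H(\zeta)=(-1)^j3^kH_0(3^k\zeta-j),
\]
and for $b\le-1$ put $H(\zeta)=e^{-i\pi(\zeta+i)}$. The definitions agree on common sides, where
\begin{equation}\label{eq:H}
H(a-i3^{-k})=3^ke^{-i\pi3^ka},\qquad
H(j3^{-k}+ib)=\frac{(-1)^j}{|b|}\quad(-3^{-k}\le b<0).
\end{equation}
The map $H$ is quasiregular and has period $2$. It is locally injective except at vertices of pieces, and its values there are integers. Also,
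\begin{equation}\label{eq:Hbound}
|H(a+ib)|\le3^k\qquad\text{for }b\le-3^{-k}.
\end{equation}

\begin{lemma}\label{lem:F}
There are $K_0\ge1$, a holomorphic function $h$ on $\D$, and a $K_0$-quasiconformal map $\Phi:\C\to\C$ which commutes with conjugation and with $\zeta\mapsto\zeta+2$, such that
\begin{equation}\label{eq:hH}
h(e^{-i\pi\Phi(\zeta)})=H(\zeta)\qquad(\Im\zeta<0).
\end{equation}
The function $F=\cos(\pi h)$ has the following properties.
\begin{enumerate}[\rm(a)]
\item Its critical values lie in $\{-1,1\}$. Moreover, $F(0)=1$ and $F(w_*)=-1$ for some $w_*\in\D$.
\item $\log|F(w)|\le C(1-|w|)^{-K_0}$.
\item If $F$ has a finite limit along a path in $\D$, then the path converges to a point of $\D$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the variable $w=e^{-i\pi\zeta}$, the map $H$ is quasiregular on $\D$ and equals $e^\pi w$ near $0$. By the measurable Riemann mapping theorem it has the form $h\circ\varphi$, where $h$ is holomorphic and $\varphi$ is a quasiconformal self-map of $\D$ fixing $0$. Lifting $\varphi$ and reflecting gives $\Phi$.

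The critical values of $h$ are integers, $h(0)=0$, and $h$ takes the value $1$. This proves (a). By periodicity and the H\"older continuity of quasiconformal maps,
\begin{equation}\label{eq:holder}
|\Phi(\zeta)-\Phi(a)|\le C|\zeta-a|^{1/K_0}\qquad(a\in\R,\ |\zeta-a|\le1).
\end{equation}
Together with \eqref{eq:Hbound}, this gives (b).

In (c), $h$ also has a finite limit along the path. By \eqref{eq:H}, $\D$ is exhausted by Jordan domains on whose boundaries $|h|=3^k$. So the path stays in a compact subset of $\D$. Its limit set is connected and lies in a fiber of $h$, and hence is a point.
\end{proof}

From now on $H$, $\Phi$, $F$ and $K_0$ are fixed. Constants depending only on them are called absolute.

\section{Models for the Speiser class}\label{sec:models}

\subsection{Two lemmas}

\begin{lemma}\label{lem:real}
Let $x\in\R$ and let $g$ be holomorphic in $D(x,r)$. Suppose that $\Im g(t)$ always has the same sign as $\Im t$. Then $g'(x)>0$, $|g''(x)|\le4g'(x)/r$, and
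\[
\left|\frac{g'(t)}{g'(x)}-1\right|\le\frac1{10}\qquad\text{for }|t-x|\le\frac r{50}.
\]
\end{lemma}

\begin{proof}
By the theorem of Dieudonn\'e and Rogosinski on typically real functions \cite[Chapter~2]{Duren}, the Taylor coefficients at $x$ satisfy $a_1>0$ and $|a_k|\le kr^{1-k}a_1$ for $k\ge2$. The estimates follow.
\end{proof}

\begin{lemma}\label{lem:BA}
There is an absolute constant $L_0$ with the following property. Let $L\ge L_0$, $0<\eps\le1/(10L)$ and $\delta(x)=\eps/(1+x^2)$. Let $\beta:\R\to\R$ be increasing and quasisymmetric, with $|\beta(x)-x|\le3\delta(x)$. Then $\beta$ extends to a quasiconformal self-map $\widehat\beta$ of $\Hh$ which is the identity for $y\ge2L\delta(x)$. Its dilatation is bounded in terms of the quasisymmetry constant of $\beta$.
\end{lemma}

\begin{proof}
The Beurling--Ahlfors extension \cite{BA},
\[
\beta^*(x+iy)=\int_0^1\Bigl(\bigl(\tfrac12+i\bigr)\beta(x+vy)+\bigl(\tfrac12-i\bigr)\beta(x-vy)\Bigr)\,dv,
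\]
is a quasiconformal diffeomorphism of $\Hh$ with such a bound. It depends linearly on $\beta$, and it is the identity when $\beta$ is.

Suppose that $L\delta(x)\le y\le2L\delta(x)$. Since $|\delta'|\le\delta$, we have $|\beta-\mathrm{id}|\le4y/L$ on $[x-y,x+y]$. Hence $|\beta^*-\mathrm{id}|\le Cy/L$ and $\|D\beta^*-I\|\le C/L$ at $x+iy$. Take a smooth function $\vartheta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put
\[
\widehat\beta=\mathrm{id}+\vartheta\Bigl(\frac{y}{L\delta(x)}\Bigr)(\beta^*-\mathrm{id}).
\]
In the transition region, $\|D\widehat\beta-I\|\le C/L\le1/2$. So $\widehat\beta$ is a proper local diffeomorphism of $\Hh$, hence a homeomorphism, and it has the required dilatation.
\end{proof}

\subsection{Realization and normalization at infinity}

A \emph{model} consists of a nonempty, locally finite family of disjoint simple curves $\Gamma\subset\C$, each tending to infinity in both directions, and the following data. The complementary components are divided into \emph{tracts} and \emph{cores}, and each curve separates a tract from a core.
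\begin{enumerate}[(M1)]
\item Each tract $\Omega$ has finitely many boundary curves and carries a holomorphic map $\tau:\Omega\to\Hh$. This map is continuous on $\overline\Omega$, is real on $\partial\Omega$, and tends to infinity as $z\to\infty$.
\item Each core $G$ carries a holomorphic map $B:G\to\D$, continuous on $\overline G$, with $|B|=1$ on $\partial G$. Its critical and asymptotic values lie in $F^{-1}(\{-1,1\})$. Here an asymptotic value is a limit in $\D$ along a curve tending to infinity.
\item Each $\Gamma$ equals $\gamma(\R)$, where $\gamma$ is univalent on a \emph{collar}
\[
\{x+iy:|y|<r_\Gamma/(1+|x|)\},\qquad 0<r_\Gamma\le1,
\]
and $|\gamma'|/(1+|\gamma|)$ is bounded. The upper half of the collar is mapped into a tract. The lower half is mapped into a core, and $B\circ\gamma$ has no zeros there. The images of the collars are disjoint and form a locally finite family.
\end{enumerate}
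For each $\Gamma$, define $s$ and $u$ by
\[
s=\tau\circ\gamma,\qquad e^{-i\pi u}=B\circ\gamma.
\]
By reflection, both extend to the collar, and their imaginary parts have the sign of $y$. Our last condition is the following.
\begin{enumerate}
\item[(M4)] For each $\Gamma$,
\[
\liminf_{x\to\pm\infty}\frac{\log s'(x)-K_0|\log u'(x)|}{|x|}>0.
\]
\end{enumerate}

\begin{theorem}\label{thm:glue}
For every model there are numbers $\eta_\Gamma\in(0,r_\Gamma/4)$ and $N_\Omega^0>0$ with the following property. Put
\[
Z_\Gamma=\{x+iy:|y|\le\eta_\Gamma/(1+x^2)\},
\]
and call the sets $\gamma(Z_\Gamma)$ \emph{zones}. For any real numbers $N_\Omega\ge N^0_\Omega$, there are an entire function $f$ and a quasiconformal map $\phi:\C\to\C$ with $\phi(z)=z+o(|z|)$ at infinity, such that $f$ and $Q=f\circ\phi$ satisfy the following.
\begin{enumerate}[\rm(a)]
\item Outside the zones, $Q=\cos(\pi N_\Omega\tau)$ in each tract $\Omega$, and $Q=F\circ B$ in each core.
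\item If $\Gamma\subset\partial\Omega$ and $x+iy\in Z_\Gamma$, then $\log|Q(\gamma(x+iy))|\le N_\Omega s'(x)$.
\item Each critical point of $f$ with value other than $\pm1$ is the image under $\phi$ of a critical point of some $\tau$. Moreover, $S(f)$ is contained in
\[
\Sigma=\overline{\{-1,1\}\cup\bigcup\nolimits_\Omega\{\cos(\pi N_\Omega\tau(z)):z\in\Omega,\ \tau'(z)=0\}}.
\]
\item If $\Sigma$ is finite and no $B$ has an asymptotic value, then $f$ has no finite asymptotic value.
\end{enumerate}
\end{theorem}

The proof occupies the next two subsections.

\subsection{Gluing along a curve}

Fix $\Gamma\subset\partial\Omega$ and write $N=N_\Omega$. We choose absolute constants $M$ and $L$, then a small $\eps$ depending on $\Gamma$, and finally require $N$ to be large. Put
\[
\delta(x)=\frac{\eps}{1+x^2},\qquad \eta_\Gamma=2L\eps,\qquad \xi=\Phi^{-1}\circ u.
\]
By \eqref{eq:hH}, $F\circ B\circ\gamma=\cos(\pi H\circ\xi)$ in the lower half of the collar. By (M4), there are $c_\Gamma,\kappa>0$ such that, on $\R$,
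\begin{equation}\label{eq:M4}
s'(x)\ge c_\Gamma e^{\kappa|x|}\max\{u'(x),1/u'(x)\}^{K_0}.
\end{equation}
In particular, $\sigma=Ns\circ\xi^{-1}$ is an increasing homeomorphism from the open interval $X=\xi(\R)$ onto $\R$.

For small $\eps$, the last estimate of Lemma~\ref{lem:real} holds for $s$ and $u$ on
\[
D_x=D(x,\eps^{-1/2}\delta(x)).
\]
So $s$ and $\xi$ are quasisymmetric on $D_x$, with an absolute control function. We use the following consequence without further comment. Let $T\ni x$ be an interval of length at most $\delta(x)$, and let $C$ be fixed. If $\eps$ is small, then the $C|\xi(T)|$-neighborhood of $\xi(T)$ lies in $\xi(D_x)$, and its preimage in $D_x$ lies within distance $O(\delta(x))$ of $x$. All constants implied by $\asymp$ in this subsection are absolute.

\medskip\noindent\textbf{Step 1: a partition.}
Call a triadic interval $I\subset X$ \emph{small} if $|I|\,|\sigma(I)|\le M$. We claim that, for large $N$, every small interval satisfies
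\begin{equation}\label{eq:small}
|I|\le1/3,\qquad |\xi^{-1}(I)|\le\delta(x)\quad\text{for all }x\in\xi^{-1}(I).
\end{equation}
If $|I|=1$, then \eqref{eq:M4} and the periodicity of $\Phi$ give $|\sigma(I)|\ge c_\Gamma N|\Phi(I)|>M$. If the second inequality fails at $x$, then \eqref{eq:holder} gives
\[
\tfrac12\delta(x)u'(x)\le|\Phi(I)|\le C|I|^{1/K_0},\qquad
\tfrac12N\delta(x)s'(x)\le|\sigma(I)|\le M/|I|.
\]
Hence $N\delta(x)^{1+K_0}s'(x)u'(x)^{K_0}\le CM$. For large $N$ this contradicts \eqref{eq:M4}, uniformly in $x$. The claim follows.

Triadic subintervals of small intervals are small, and each point of $X$ has a neighborhood covered by two small intervals. So the maximal small intervals form a locally finite partition of $X$. Denote them by $I_n=[v_n,v_{n+1}]$, $n\in\Z$, and put
\[
R_n=1/|I_n|\ge3,\qquad T_n=\xi^{-1}(I_n).
\]
The triadic parent of $I_n$ lies in $X$ and is not small. By quasisymmetry,
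\begin{equation}\label{eq:stop}
c_*MR_n\le|\sigma(I_n)|\le MR_n,
\end{equation}
where $c_*>0$ is absolute and independent of $M$. We fix $M=8/c_*$.

If $I_k$ is adjacent to $I_n$ and $|I_k|\le|I_n|$, then quasisymmetry gives $|\sigma(I_k)|\le C|\sigma(I_n)|$, and so $R_k\le CR_n$. Consequently,
\begin{equation}\label{eq:adjacent}
R_{n+1}\asymp R_n,\qquad |T_{n+1}|\asymp|T_n|.
\end{equation}

Let $c_n$ be an even integer nearest to the midpoint of $\sigma(I_n)$. Then $c_n\in\sigma(I_n)$. Define integers
\[
m_n=\tfrac12(c_{n-1}+c_n),\qquad l_n=\tfrac12(c_n-c_{n-1}).
\]
By \eqref{eq:stop} and \eqref{eq:adjacent},
\begin{equation}\label{eq:ln}
2\max\{R_{n-1},R_n\}\le l_n\le CR_n.
\end{equation}
Let $\sigma_1:X\to\R$ be linear on each $I_n$, with $\sigma_1(v_n)=m_n$. Put $d(a)=\min_n|a-m_n|$, and consider the triangles
\[
\Delta_n=\{a+ib:m_n\le a\le m_{n+1},\ 0\le b\le d(a)\}.
\]

\medskip\noindent\textbf{Step 2: the side of the core.}
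We replace $H$ on the squares $\Pi_n=I_n\times[-|I_n|,0]$. By \eqref{eq:H}, we can choose the sign in $H_n=\pm H$ so that $H_n=-1/|b|$ on the left side of $\Pi_n$ and $H_n=1/|b|$ on the right side. Then $H_n$ maps the bottom side onto the upper semicircle from $-R_n$ to $R_n$.

Put $b_n=\min\{|I_{n-1}|,|I_n|\}$. Define $\omega_n(b)=1/|b|$ for $b\le-b_n$, and extend $\omega_n$ linearly to $[-b_n,0]$ with $\omega_n(0)=l_n$. On $\partial\Pi_n$ set
\[
\psi_n(a+ib)=
\begin{cases}
c_n+H_n(a+ib)&\text{on the bottom side},\\
c_n-\omega_n(b)&\text{on the left side},\\
c_n+\omega_{n+1}(b)&\text{on the right side},\\
\sigma_1(a)+i\,d(\sigma_1(a))&\text{on the top side}.
\end{cases}
\]
This is an orientation preserving homeomorphism onto the boundary of $\Delta_n\setminus D(c_n,R_n)$. By \eqref{eq:adjacent} and \eqref{eq:ln}, its speed is comparable to $R_n^2$. The triangle $\Delta_n$ has diameter comparable to $R_n$, and its slanted sides have distance at least $\sqrt2R_n$ from $c_n$. So, after rescaling the source and the target, $\psi_n$ is bi-Lipschitz with an absolute constant. By Tukia's theorem, it extends to a homeomorphism
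\[
\psi_n:\Pi_n\to\Delta_n\setminus D(c_n,R_n)
\]
with absolutely bounded dilatation.

Replace $\cos(\pi H)$ by $\cos(\pi\psi_n)$ on $\Pi_n$. Since the $c_n$ are even, the resulting map is continuous. Indeed, it is unchanged on the bottom sides. On the vertical side at $v_n$ it equals $\cos(\pi\omega_n)$ from both directions, including the part where a square borders unchanged cells.

We transfer the squares to the collar by the local inverses of $\xi$, and then to the $z$-plane by $\gamma$. If $L$ is large, they lie in the zone. They fill a one-sided neighborhood of $\Gamma$. We let $Q$ be the modified map on these squares, and $F\circ B$ on the rest of this side of $\Gamma$.

\medskip\noindent\textbf{Step 3: the side of the tract.}
Put $\beta=(Ns)^{-1}\circ\sigma_1\circ\xi$ on $\R$, and $T_n^*=T_{n-1}\cup T_n\cup T_{n+1}$. Then $\beta(T_n)\subset T_n^*$ and $|\beta(T_n)|\asymp|T_n|$. In particular, $|\beta(x)-x|\le3\delta(x)$ by \eqref{eq:small}.

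We check that $\beta$ is quasisymmetric with an absolute constant. This is true on each $T_n^*$, because the three slopes of $\sigma_1$ on $\xi(T_n^*)$ are comparable. Let $J,J'$ be adjacent intervals of equal length whose common endpoint lies in $T_n$. If $|J|\le\min\{|T_{n-1}|,|T_{n+1}|\}$, then both lie in $T_n^*$, and we are done. Otherwise, either $J$ contains some $T_k$, or $J\subset T_n^*$ and $|J|\asymp|T_n|$. In both cases $|\beta(J)|\asymp|J|$; in the first case, sum over the intervals $T_k$ meeting $J$ and use \eqref{eq:adjacent}. The same holds for $J'$, so $|\beta(J)|\asymp|\beta(J')|$.

Let $\widehat\beta$ be given by Lemma~\ref{lem:BA}. It maps the upper half of $Z_\Gamma$ onto itself. The bi-Lipschitz map
\[
\Lambda(a+ib)=a+i\max\{b,\ d(a)+b/2\}
\]
sends $\Hh$ onto the region above the triangles $\Delta_n$, and is the identity where $b\ge2d(a)$. On the upper half of $Z_\Gamma$ define
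\[
\psi=\Lambda\circ(Ns)\circ\widehat\beta,\qquad Q\circ\gamma=\cos(\pi\psi).
\]
On $T_n$ we have $\psi=\psi_n\circ\xi$, so $Q$ is continuous across $\Gamma$.

Let $t=x+iy$ lie in the upper half of $Z_\Gamma$. Then $\Re s(t)=s(x')$ for some real $x'$ with $|x'-x|\le y$. By \eqref{eq:small}--\eqref{eq:ln},
\[
d(N\Re s(t))\le C_*N\delta(x)s'(x),
\]
where $C_*$ is absolute and independent of $L$, provided $\eps$ is small. On the upper boundary of $Z_\Gamma$ we have $N\Im s(t)\ge LN\delta(x)s'(x)$. Taking $L>2C_*$, we get $\psi=Ns$ there. Hence $Q$ continues as $\cos(\pi N\tau)$ outside the zone.

\medskip\noindent\textbf{Step 4: the bound in the zone.}
The last estimates give $\Im\psi\le CN\delta(x)s'(x)$ in the upper half of $Z_\Gamma$. If $t=x+iy$ lies in the lower half, then $\Re\xi(t)\in I_n$ for some $n$ with $\dist(x,T_n)\le C\delta(x)$. If $\xi(t)\in\Pi_n$, then $\Im\psi_n(\xi(t))\le CR_n$. Otherwise $|H(\xi(t))|\le R_n$ by \eqref{eq:Hbound}. Since
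\[
R_n\le|\sigma(I_n)|\le CN\delta(x)s'(x),
\]
assertion (b) follows for small $\eps$.

\subsection{Straightening and singular values}

Carry out this construction for every $\Gamma$, and define $Q$ by (a) outside the zones. Each tract has finitely many boundary curves, so it suffices that $N_\Omega$ exceed some $N^0_\Omega$.

Across an edge of a square, the two functions inside the cosine agree after a change $w\mapsto\pm w+2k$, $k\in\Z$. They then form a locally injective quasiconformal map. The only exceptions are the corners of squares and pieces, where $Q=\pm1$. Hence $Q$ is quasiregular on $\C$, with absolutely bounded dilatation, and it is holomorphic outside the zones. By (M2) and Lemma~\ref{lem:F}(a), each branch point of $Q$ with value other than $\pm1$ is a critical point of some $\tau$, and lies outside the zones.

By (M3), we can choose the numbers $\eps$ so small that
\[
\sum_\Gamma\int_{\gamma(Z_\Gamma)}\frac{dA(z)}{(1+|z|)^2}<\infty.
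\]
Write $Q=f\circ\phi$ with $f$ entire and $\phi$ quasiconformal. The Teichm\"uller--Wittich--Belinskii theorem \cite[Chapter~V, \S6]{LV} says that $\phi(z)/z$ has a finite nonzero limit at infinity if its Beltrami coefficient satisfies $\int_{|z|>1}|\mu_\phi||z|^{-2}dA<\infty$. So we may normalize $\phi(z)=z+o(|z|)$. It remains to control asymptotic values.

\begin{lemma}\label{lem:asym}
Let $\alpha$ be a curve tending to infinity on which $Q$ takes no real values and has a finite limit $w$. Then $w=F(w')$, where $w'$ is an asymptotic value of some $B$. In particular, $w=\pm1$.
\end{lemma}

\begin{proof}
Every continuous branch of $\pi^{-1}\arccos Q$ along $\alpha$ has a finite limit. After discarding an initial part of $\alpha$, we may assume that these branches have oscillation less than $1$.

Suppose that $\alpha$ meets the closure of a tract $\Omega$, or a square attached to its boundary. For each such square $\Pi_n$, let $P_n$ be the piece directly below it. This piece belongs to the cell of the parent of $I_n$, where $H$ was not modified. Let $\widehat\Omega$ be the union of $\overline\Omega$ with these squares and pieces, transferred to the $z$-plane. Extend $\psi$ from Step~3 to $\widehat\Omega$, using $N_\Omega\tau$ on the rest of $\Omega$, the map $\psi_n$ on $\Pi_n$, and $c_n+H_n$ on $P_n$. Then $Q=\cos(\pi\psi)$.

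On the nonhorizontal sides of $\Pi_n$ and $P_n$, the map $Q$ is real, so $\alpha$ avoids these sides. Away from them, $\psi$ is well defined and continuous on $\widehat\Omega$. Thus $\alpha$ could leave $\widehat\Omega$ only by crossing a trapezoid $P_n$ from top to bottom. This would change $|\psi-c_n|$ from $R_n$ to $R_n/3$, contrary to the bound on the oscillation. Hence $\alpha$ stays in $\widehat\Omega$, and $\psi$ is bounded on it.

However, $\psi(z)\to\infty$ as $z\to\infty$ in $\widehat\Omega$. On $\overline\Omega$ this follows from (M1) and $|\Lambda(\zeta)|\ge|\zeta|$. On the rest it follows from $\psi(\Pi_n\cup P_n)\subset\Delta_n$, since $\Omega$ has finitely many boundary curves. This is a contradiction.

So $\alpha$ stays in a single core and avoids the squares. There $Q=F\circ B$, and Lemma~\ref{lem:F}(c) applies.
\end{proof}

Let $\Delta$ be a disk disjoint from $\Sigma$. It contains no critical value of $f$. Take a branch of $f^{-1}$ near a nonreal point of $\Delta$, and continue it along segments in $\Delta$ from that point. Each segment meets $\R$ at most once. So an obstruction to the continuation would give a curve as in Lemma~\ref{lem:asym} with limit in $\Delta$, which is impossible. Hence the branch extends to $\Delta$. Every component of $f^{-1}(\Delta)$ contains a point with nonreal image, and is therefore mapped conformally onto $\Delta$. This proves (c).

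If $\Sigma$ is finite, then $f$ has a logarithmic tract over each of its finite asymptotic values. Lifting a short vertical segment ending at such a value gives a curve as in Lemma~\ref{lem:asym}. This proves (d), and completes the proof of Theorem~\ref{thm:glue}.

\section{Proof of the compact inverse problem}\label{sec:compact}

We surround each complementary sector of $E$ by a thin tract with two ends. Each tract contributes one extra critical value. We make these values integers, and then remove them by composing with a cosine.

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
For $0\le\beta\le\pi$ put
\[
g_\beta(t)=\cos\beta\,\sqrt{1+t^2}+i(t\sin\beta+\tanh t).
\]
The first two derivatives of $g_\beta$ are bounded for $|\Im t|\le1/2$. For real $t,t'$ we have $|g_\beta(t)-g_\beta(t')|\ge c_\beta\min\{1,|t-t'|\}$ with $c_\beta>0$. So $g_\beta$ is univalent in a strip about $\R$. The curve $g_\beta(\R)$ is symmetric in $\R$, and its ends have directions $\pm\beta$. Let $U_\beta$ be its complementary component containing the large positive numbers.

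Form a finite or countable list of pairs $(\theta_n,\beta_n)$ as follows. Include the center and half length of each component of $\T\setminus E$. Also include $(\theta,0)$ for each $\theta$ in a countable dense subset of the interior of $E$. The directions $\theta_n\pm\beta_n$ then form a dense subset of $E$.

Choose $w_n>0$ so that $g_{\beta_n}$ is univalent for $|\Im t|<w_n\le1/2$. Put
\[
\omega_n=e^{i\theta_n}(r_n+g_{\beta_n}),\qquad
W_n=e^{i\theta_n}(r_n+U_{\beta_n})\cup\omega_n(\{|\Im t|<w_n\}).
\]
We can choose $r_n>0$ so that the sets $W_n$ are disjoint and locally finite. If $0<\beta_n<\pi$, a large $r_n$ puts $W_n$ inside the sector $|\arg z-\theta_n|<\beta_n$ and outside $D(0,n)$. If $\beta_n=0$, then $W_n$ lies in a half strip of direction $\theta_n$. A large $r_n$ puts it inside $\{\arg z\in E\}$, outside $D(0,n)$, and away from the earlier half strips. If $\beta_n=\pi$, then $E$ is a point and there is only one pair.

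Put $w_n'=w_n/(6K_0)$, and define tracts and their maps by
\[
\Omega_n=\omega_n(\{|\Im t|<w_n'\}),\qquad
\tau(\omega_n(t))=i\cosh\frac{\pi t}{2w_n'}.
\]
Parametrize the two boundary curves by $\gamma(t)=\omega_n(\pm(t-iw_n'))$. Then $s(t)=\sinh(\pi t/(2w_n'))$.

The cores are the components of $\C\setminus\bigcup\overline{\Omega_n}$. Each core $G$ is simply connected. A conformal map $P:G\to\Hh$ sends its boundary curves to disjoint open arcs of $\R\cup\{\infty\}$. Normalize $P$ so that $\infty$ is an endpoint of one of these arcs, and put $B=e^{iP}$. Then $B$ has no zeros or critical points, and its only asymptotic value is $0$. Since $F(0)=1$, conditions (M1)--(M3) hold with thin collars.

By reflection, $u$ satisfies the hypothesis of Lemma~\ref{lem:real} in every disk $D(x,w_n/2)$. Hence $|\log u'(x)|\le8|x|/w_n+O(1)$. Since $\pi/(2w_n')=3\pi K_0/w_n>8K_0/w_n$, condition (M4) holds too.

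The only critical value of $\tau$ in $\Omega_n$ is $i$. Apply Theorem~\ref{thm:glue}, choosing $N_n=N_{\Omega_n}$ so that $\cosh(\pi N_n)\in\Z$. We obtain $Q=f_1\circ\phi$ with $S(f_1)\subset\Z$. Therefore
\[
f_0=\cos(\pi f_1)\qquad\text{satisfies}\qquad S(f_0)\subset\{-1,1\}.
\]

Let $\beta_n>0$, and let $G_n\subset W_n$ be the core containing the far part of the ray $\arg z=\theta_n$. It is a Jordan domain on the sphere, symmetric about this ray, and $P(\infty)=\infty$. Hence $\Im P\to\infty$ along the ray. By Harnack's inequality, the same holds uniformly in each closed subsector of $|\arg z-\theta_n|<\beta_n$. The far part of such a subsector avoids the zones, so $Q\to F(0)=1$ in it. Since $\phi$ preserves limiting directions,
\[
L(\{|f_0|>2\})\subset E.
\]

Next, fix any $n$. For large $Y$, the equation $N_n\tau(\omega_n(t))=\frac12+iY$ has two solutions
\[
t=\pm\frac{2w_n'}\pi\log\frac{2Y}{N_n}+o(1).
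\]
The corresponding points $z_\pm(Y)$ lie outside the zones. They tend to infinity in the directions $\theta_n\pm\beta_n$, and $|z_\pm(Y)|=O(\log Y)$. At these points $Q=-i\sinh\pi Y$, so
\[
f_0(\phi(z_\pm(Y)))=\cosh(\pi\sinh\pi Y).
\]
Thus $\lambda(f_0)=\infty$, and Lemma~\ref{lem:scale} applies. The resulting function $f=\eta f_0$ is not of the form $ae^{bz}+c$, so it has exactly two singular values.
\end{proof}

\section{The inverse problem on class $\Scal$ for finite lower order}\label{sec:finite}

When $\mu<\infty$, a complementary sector of $E$ may be too narrow to contain a logarithmic tract over a finite value. We use instead a chain of zeros of high multiplicity. Between consecutive zeros, the core must be wider than the sector by a definite angle. We arrange that this is needed only on a set of radii of logarithmic density zero, so that it does not affect the order.

\subsection{Blaschke products and strips of variable width}

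Let $\Ss=\{|\Im\zeta|<\pi/2\}$.

\begin{lemma}\label{lem:blaschke}
Let $\kappa>0$, and let $(\nu_n)$ be an increasing sequence with $\nu_{n+1}-\nu_n\ge cn^3$. There is a Blaschke product $b:\Ss\to\D$, meromorphic in the plane as a function of $e^\zeta$, with the following properties.
\begin{enumerate}[\rm(a)]
\item Its zeros are real, its critical values are $0$ and $e^{-\kappa}$, and it has no limit along any curve on which $\Re\zeta\to+\infty$.
\item The function $D(x)=|b'(x\pm i\pi/2)|$ satisfies $|D'|\le D$ and
\[
-\log|b(x+iy)|\ge D(x)\cos y.
\]
\item For large $n$ and $x\in[\nu_n,\nu_{n+1}]$, we have $D(x)\ge c'>0$ and
\[
\log D(x)=\min\{x-\nu_n,\ \nu_{n+1}-x\}+O(n).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose even integers $d_n$ such that $L_n:=\log d_n=\frac12(\nu_{n+1}-\nu_n)+O(1)$. Let $M$ be a constant to be fixed below, and take $n_1$ such that $L_n\ge M+1$ for $n\ge n_1$. Given parameters $t_n\in[-M,M]$, $n\ge n_1$, put
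\[
a_{n_1}=\nu_{n_1}+L_{n_1},\qquad a_{n+1}=a_n+L_n+L_{n+1}+t_n,
\]
and
\[
b(\zeta)=\prod_{n\ge n_1}\Bigl(\tanh\frac{\zeta-a_n}2\Bigr)^{d_n}.
\]
The product converges because $\sum d_ne^{-a_n}<\infty$. Direct calculation gives
\[
D(x)=\sum\frac{d_n}{\cosh(x-a_n)},\qquad
-\log|b(x+iy)|=\sum d_n\operatorname{artanh}\frac{\cos y}{\cosh(x-a_n)}.
\]
This proves (b). Also,
\[
\frac{b'(\zeta)}{b(\zeta)}=2e^\zeta\sum\frac{d_ne^{a_n}}{e^{2\zeta}-e^{2a_n}}.
\]
In $\Ss$, the last sum is real only for real $\zeta$. It is negative for $\zeta<a_{n_1}$, and decreases from $+\infty$ to $-\infty$ on each $(a_n,a_{n+1})$. So, apart from its zeros, $b$ has exactly one critical point in each of these intervals, and no others. The critical value is $e^{-U_n}$, where $U_n$ is the minimum of $-\log b$ on the interval.

Comparison with geometric series gives, with absolute constants,
\begin{equation}\label{eq:D}
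D(x)\asymp e^{a_n+L_n-x}+e^{x-a_{n+1}+L_{n+1}}\qquad(a_n\le x\le a_{n+1}).
\end{equation}
The product of these two terms is $e^{-t_n}$. We have $-\log b\ge D$ on $\R$, and $-\log b\le2D$ at distance at least $1$ from the zeros. Evaluating at $a_n+L_n+t_n/2$ for the upper bound, we obtain $U_n\asymp e^{-t_n/2}$. Therefore
\[
|t_n+2\log(U_n/\kappa)|\le C_0+2|\log\kappa|,
\]
where $C_0$ is independent of $M$. Take $M$ to be the right-hand side. Then
\[
(t_n)\mapsto\bigl(t_n+2\log(U_n/\kappa)\bigr)
\]
maps $\prod[-M,M]$ into itself. It is continuous in the product topology, since the series converge uniformly in the parameters. By the Schauder--Tychonoff theorem it has a fixed point, and there $U_n=\kappa$ for all $n$.

For this choice, $b$ oscillates between $0$ and $e^{-\kappa}$ on $\R$. Lindel\"of's theorem on asymptotic values then completes (a). Finally, $a_n-L_n=\nu_n+O(n)$ and $a_n+L_n=\nu_{n+1}+O(n)$, so (c) follows from \eqref{eq:D}.
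\end{proof}

The next lemma is a weak form of the classical strip estimates of Ahlfors and Warschawski; see \cite{Warschawski}.

\begin{lemma}\label{lem:strip}
Let $\varphi_-<\varphi_+$ be bounded smooth functions on $[x_0,\infty)$ with $\varphi_\pm'\to0$, and put $w=\varphi_+-\varphi_-$. Let $v$ be positive, harmonic and unbounded in
\[
V=\{x+iy:x>x_0,\ \varphi_-(x)<y<\varphi_+(x)\},
\]
continuous on $\overline V$, and zero on the two graphs. Then, as $x\to\infty$,
\[
\log v\bigl(x+i(\varphi_-(x)+\vartheta w(x))\bigr)\le(1+o(1))\int_{x_0}^x\frac{\pi\,dt}{w(t)}
\]
uniformly for $0<\vartheta<1$. Equality holds uniformly for $\vartheta$ in compact subsets of $(0,1)$.
\end{lemma}

\begin{proof}
The map
\[
T(x+iy)=\int_{x_0}^x\frac{\pi\,dt}{w(t)}+i\pi\frac{y-\varphi_-(x)}{w(x)}
\]
sends $V$ quasiconformally onto a half strip, and its dilatation tends to $1$ at infinity. Let $\chi$ be the conformal map onto the same half strip which agrees with $T$ at the two corners and at infinity. By reflection, $\exp\circ\chi\circ T^{-1}\circ\log$ extends to a quasiconformal map of the plane which preserves $\R$ and whose dilatation tends to $1$ at infinity.

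Comparing moduli of annuli gives $\Re\chi=(1+o(1))\Re T$. By quasisymmetry, $\Im\chi$ stays away from $0$ and $\pi$ when $\vartheta$ stays away from $0$ and $1$. The Herglotz representation in the half plane gives $v=A\Im\cosh\chi+O(1)$, and $A>0$ because $v$ is unbounded. The lemma follows.
\end{proof}

\subsection{The model}

Assume that condition (ii) of Theorem~\ref{thm:main} holds with $\mu<\infty$. Then $E$ has finitely many components. Write the complementary arcs as $(\alpha_j-\beta_j,\alpha_j+\beta_j)$, where $\alpha_1<\dots<\alpha_m<\alpha_{m+1}=\alpha_1+2\pi$ and $\beta_{m+1}=\beta_1$. If $E=\T$, take $m=1$ and $\alpha_1=\beta_1=0$. Let $\ell_j$ be the length of
\[
E_j=[\alpha_j+\beta_j,\ \alpha_{j+1}-\beta_{j+1}],
\]
and put $\ell=\min\ell_j\ge\pi/\mu$. As in \cite[Section~6]{HWY}, we control the order by slowly varying the widths of strips in logarithmic coordinates.

Put $x_n=n^4$. Let $p_n$ equal $\mu$ and $\min\{\rho,\mu+\log n\}$ on alternate blocks of integers. Set $p(x)=p_n$ on $[x_n,x_{n+1})$, and $A(x)=\int_1^xp(t)\,dt$. If the lengths of the blocks grow fast enough, then
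\begin{equation}\label{eq:A}
\liminf_{x\to\infty}\frac{A(x)}x=\mu,\qquad\limsup_{x\to\infty}\frac{A(x)}x=\rho.
\end{equation}

Let $q_n=\frac12(\ell-\pi/p_n)+n^{-1/2}$, and fix a large $n_0$. Let $q_*$ be the piecewise linear function which equals $\ell/4$ on $(-\infty,x_{n_0}]$ and has the following nodes for $n\ge n_0$:
\[
\begin{array}{c|cccccc}
x&x_n&x_n+n^2&x_n+2n^2&x_n+3n^2&x_{n+1}-2n^2&x_{n+1}-n^2\\ \hline
q_*(x)&\ell/4&\ell/4&n^{-1/2}&q_n&q_n&\ell/4
\end{array}
\]
On $[x_n,x_{n+1}]$ we have $n^{-1/2}\le q_*\le\ell/2-n^{-1/2}$. Put
\[
q(z)=\frac1{\sqrt\pi}\int_\R q_*(t)e^{-(z-t)^2}\,dt.
\]
This function is entire and bounded in horizontal strips, and $0<q<\ell/2$ on $\R$. On $[x_n,x_{n+1}]$ we have $|q-q_*|+|q'|=O(n^{-2})$. Hence, for $x\ge1$,
\begin{equation}\label{eq:q}
\min\{q(x),\ \ell-2q(x)\}\ge cx^{-1/8}.
\end{equation}
Moreover,
\begin{equation}\label{eq:qA}
\int_1^x\frac{\pi\,dt}{\ell-2q(t)}=(1+o(1))A(x).
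\end{equation}
Indeed, $[x_n,x_{n+1}]$ has length about $4n^3$. The integrand is $(1+o(1))p_n$ there, except on a set of length $O(n^2)$ where it is $O(n^{1/2})$.

Define the curves of the model by
\[
\log\gamma_j(t)=\sqrt{1+t^2}+i\alpha_j+i\bigl(\beta_j+q(\sqrt{1+t^2})\bigr)\tanh t.
\]
The right-hand side has bounded first and second derivatives for $|\Im t|\le1/2$, and its derivative is bounded away from zero on $\R$. At modulus $e^x$, for large $x$, distinct ends of the curves are separated by angles of at least $cx^{-1/8}$, by \eqref{eq:q}. So the $\gamma_j$ are univalent on thin collars, with disjoint images. The cores are
\[
G_j=\{e^{x+i(\alpha_j+y)}:x>1,\ |y|<g_j(x)\},\qquad
g_j(x)=(\beta_j+q(x))\tanh\sqrt{x^2-1}.
\]
There is a single tract $\Omega=\C\setminus\bigcup\overline{G_j}$. It is simply connected and has $m$ ends. In logarithmic coordinates, these are strips as in Lemma~\ref{lem:strip}, of widths
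\[
w_j(x)=\ell_j-2q(x)+O(e^{-x}).
\]

Let $P:\Omega\to\D$ be conformal. The ends correspond to $m$ points $\zeta_j\in\partial\D$. Put
\[
\tau=i\sum_{j=1}^m\frac{\zeta_j+P}{\zeta_j-P}.
\]
Then (M1) holds, $\tau$ has finitely many critical points, and Lemma~\ref{lem:strip} applies to $\Im\tau$ in each end.

Let $\chi_j$ map $\{x>1,\ |y|<g_j(x)\}$ conformally onto $\Ss$, taking $(1,\infty)$ increasingly onto $\R$. On the axis, $\chi_j'$ is the hyperbolic density. For large $x$ it is comparable to $1/g_j(x)$, so $c\le\chi_j'(x)\le Cx^{1/8}$. Apply Lemma~\ref{lem:blaschke} with $\nu_n=\chi_j(x_n)$ and $e^{-\kappa}=|w_*|$, where $w_*$ is given by Lemma~\ref{lem:F}. Denote the resulting functions by $b_j$ and $D_j$, and define $B$ on $G_j$ by
\[
B(e^{\zeta+i\alpha_j})=\frac{w_*}{|w_*|}\,b_j(\chi_j(\zeta)).
\]
Its critical values are $0$ and $w_*$, and it has no asymptotic value. Its zeros lie on the axis of $G_j$, so they avoid thin collars. Thus (M2) and (M3) hold.

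Since $\nu_{n+1}-\nu_n\le Cn^{7/2}$, Lemma~\ref{lem:blaschke}(c) gives, for large $x$,
\begin{align}
c\le D_j(\chi_j(x))&\le\exp(Cx^{7/8}),\label{eq:D1}\\
D_j(\chi_j(x))&\ge\exp(cn^2)\qquad\text{if }x_n+n^2\le x\le x_{n+1}-n^2.\label{eq:D2}
\end{align}

Consider a point $z$ in a core or in an end of $\Omega$, with $x=\log|z|$ large. Let $d$ be its distance from the curves in logarithmic coordinates. The boundary slopes are bounded, so in these coordinates
\begin{equation}\label{eq:hyp}
\begin{gathered}
\text{the vertical segment from the point to the midline}\\
\text{has hyperbolic length at most }C\log(C/d).
\end{gathered}
\end{equation}
By Lemma~\ref{lem:blaschke}(b), the function $\log(D_j(\Re\zeta)\cos\Im\zeta)$ is Lipschitz for the hyperbolic metric $|d\zeta|/\cos\Im\zeta$ of $\Ss$. Hence
\begin{equation}\label{eq:B}
-\log|B(z)|\ge c\,d^{\,C}D_j(\chi_j(x))\qquad(z\in G_j).
\end{equation}

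\begin{lemma}\label{lem:M4}
On each curve $\gamma_j$, as $t\to\pm\infty$ and with $x=\sqrt{1+t^2}$,
\[
(\tfrac12-o(1))x\le\log s'(t)\le(1+o(1))A(x),\qquad\log u'(t)=o(x).
\]
In particular, {\rm(M4)} holds.
\end{lemma}

\begin{proof}
Put $y=r_\Gamma/(100(1+|t|))$. The points $\log\gamma_j(t\pm iy)$ have real part $x+O(1/x)$, and their distance from the curves is comparable to $1/x$. By \eqref{eq:hyp}, they lie within hyperbolic distance $O(\log x)$ of the respective midlines.

Lemma~\ref{lem:real} gives $s'(t)\asymp\Im s(t+iy)/y$. By Harnack's inequality and Lemma~\ref{lem:strip},
\[
\log s'(t)=(1+o(1))\int^x\frac{\pi\,dx'}{w_k(x')}+O(\log x),
\]
where $k$ is the index of the adjacent end. The bounds for $s'$ follow from $w_k\le2\pi$, $\ell_k\ge\ell$ and \eqref{eq:qA}.

Put $\Theta=\chi_j(\log\gamma_j-i\alpha_j)$, so that $\pi u'(t)=D_j(\Re\Theta(t))|\Theta'(t)|$. After reflection, Lemma~\ref{lem:real} applies to $\pm\Theta-i\pi/2$, with the sign of $t$. It gives
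\[
y|\Theta'(t)|\asymp\frac\pi2\mp\Im\Theta(t-iy),\qquad |\Theta(t)-\Theta(t-iy)|\le C.
\]
The hyperbolic distance from $\Theta(t-iy)$ to $\chi_j(x)$ is $O(\log x)$. Hence both $\log|\Theta'(t)|$ and $\Re\Theta(t)-\chi_j(x)$ are $O(\log x)$. Since $|D_j'|\le D_j$, we obtain
\[
\log u'(t)=\log D_j(\chi_j(x))+O(\log x),
\]
which is $o(x)$ by \eqref{eq:D1}.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:obstruction} shows that (i) implies (ii), and Theorem~\ref{thm:compact} gives the converse when $\mu=\infty$. So assume (ii) with $\mu<\infty$, and apply Theorem~\ref{thm:glue} to the model above. We obtain $Q=f_1\circ\phi$. The function $f_1$ has no finite asymptotic value, and all but finitely many of its critical points have value $\pm1$.

\smallskip\emph{Growth.}
Let $|z|=e^x$ with $x$ large. If $z$ lies in $\Omega$ or in a zone, then
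\[
\log|Q(z)|\le\exp\bigl((1+o(1))A(x)\bigr).
\]
This follows from Lemma~\ref{lem:strip} and \eqref{eq:qA} outside the zones, and from Theorem~\ref{thm:glue}(b) and Lemma~\ref{lem:M4} inside them. If $z$ lies in a core and outside the zones, then $d\ge cx^{-2}$ in \eqref{eq:B}. Thus $1-|B(z)|\ge x^{-C}$, and $\log|Q(z)|\le x^C$ by Lemma~\ref{lem:F}(b).

The midline of an end with $\ell_j=\ell$ eventually avoids the zones. On it, Lemma~\ref{lem:strip} gives a matching lower bound. Therefore
\[
\log\log M(e^x,Q)=(1+o(1))A(x).
\]
For large $r$ we have $M(r/2,Q)\le M(r,f_1)\le M(2r,Q)$. By \eqref{eq:A}, $\lambda(f_1)=\mu$ and $\rho(f_1)=\rho$.

\smallskip\emph{Directions outside $E$.}
Let $|z|=e^x$ with $x\in[x_n,x_{n+1}]$ and $n$ large, and suppose that $|\arg z-\alpha_j|\le\beta_j$. Then $z\in G_j$ and $d\ge cq(x)$, so $z$ lies outside the zones. If $x$ is within $n^2$ of $x_n$ or $x_{n+1}$, then $q(x)\ge\ell/5$ and we use \eqref{eq:D1}. Otherwise $q(x)\ge cn^{-1/2}$ and we use \eqref{eq:D2}. In both cases, \eqref{eq:B} gives $-\log|B(z)|\ge c$. Hence $Q=F\circ B$ is bounded on the complementary sectors, and
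\[
L(\{|f_1|>R\})\subset E\qquad\text{for some }R.
\]

\smallskip\emph{Directions in $E$.}
Let $\theta$ be an interior point of $E_j$, and put $z_n=\exp(x_n+2n^2+i\theta)$. Since $q(x_n+2n^2)\to0$, the point $z_n$ eventually lies in the $j$th end, at a definite angular distance from its sides. By Lemma~\ref{lem:strip}, $\Im\tau(z_n)\to\infty$. Thus $f_1(\phi(z_n))\to\infty$, while $\arg\phi(z_n)\to\theta$. So $f_1$ satisfies both hypotheses of Lemma~\ref{lem:scale}.

\smallskip\emph{Two critical values.}
Consider the finitely many critical points of $f_1$ with value other than $\pm1$. Choose disjoint Jordan neighborhoods of them, each mapped properly onto a disk and containing no other critical point. On each neighborhood, compose $f_1$ with a compactly supported diffeomorphism of the disk which moves the critical value into $\mathbb Q(i)$. The resulting quasiregular map equals $f_2\circ\phi_2$, where $f_2$ is entire and $\phi_2(z)=z+O(1)$ at infinity. The function $f_2$ has finitely many critical values, all algebraic, and no finite asymptotic value.

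We now use the polynomial form of Belyi's theorem \cite{Belyi}: for every finite set of algebraic numbers, there is a nonconstant polynomial which maps this set into $\{0,1\}$ and whose finite critical values lie in $\{0,1\}$. Let $\mathcal P$ be such a polynomial for $S(f_2)$, and put $f_0=\mathcal P\circ f_2$. Then $S(f_0)\subset\{0,1\}$, and $f_0$ has no finite asymptotic value. In particular, $f_0$ is not of the form $ae^{bz}+c$, so it has exactly two critical values.

Passing from $f_1$ to $f_0$ preserves the order, the lower order and the hypotheses of Lemma~\ref{lem:scale}. For small $\eta>0$, the function $f=\eta f_0$ therefore has all the required properties.
\end{proof}

\end{document}
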